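\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cM}{\check{M}}
\newcommand{\hK}{\widehat{\mathbb{K}}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}

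\begin{document}
\title[Localized homotopy types of Higgs moduli]{Localized homotopy types of the moduli \\ of Higgs bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cataldo, Maulik, Shen, and Zhang found ring isomorphisms, indexed by $\GSp(2g)$, between the complex cohomology rings of the Higgs moduli spaces of rank $n$ and degrees coprime to $n$. We lift them to homotopy types. For every subring $\BK\subset\BQ$, we show that the isomorphism attached to an element of $\GSp(2g,\BK)$ comes from a $\BK$-local homotopy equivalence if and only if one congruence modulo $n$ holds. The same is true for $\SL_n$, where the cohomology is not tautological.

This leads to a classification of all the localized homotopy types: the moduli spaces of degrees $d$ and $d'$ are $\BK$-locally equivalent exactly when $d\equiv ud'$ modulo $n\BK$ for a unit $u$ of $\BK$. The proof combines Galois conjugation on both sides of non-abelian Hodge theory with a Hasse principle for homotopy equivalences.
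\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Topology of the moduli of Higgs bundles}
Fix a smooth connected projective complex curve $C$ of genus $g\geq2$ and a rank $n\geq2$. All degrees $d,d'$ in this paper are coprime to $n$. Let $M_d$ be the moduli space of stable Higgs bundles of rank $n$ and degree $d$, and let $\cM_d\subset M_d$ be the locus with fixed determinant and traceless Higgs field. Non-abelian Hodge theory identifies these manifolds with the character varieties
\begin{equation}\label{betti}
\Big\{(a_i,b_i)\in G^{2g}:\ \prod_{i=1}^g[a_i,b_i]=\zeta_n^d\Big\}\git G,\qquad \zeta_n=e^{2\pi\sqrt{-1}/n},
\end{equation}
for $G=\GL_n$ and $G=\SL_n$ respectively.

The ring $H^*(M_d,\BQ)$ is generated by the tautological classes
\[
c(\gamma,k)=\int_C\gamma\cup\overline{\ch}_k(\CU),\qquad \gamma\in H^*(C,\BQ).
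\]
Here $\overline{\ch}(\CU)$ is the Chern character of a universal bundle, twisted by rational classes from $C$ and $M_d$ so that $\overline{\ch}_1$ has K\"unneth type $(1,1)$. Put $\Lambda=H^1(C,\BZ)$. A symplectic similitude $A$ with multiplier $\lambda_A$ is extended to $H^*(C)$ by $\lambda_A$ on $H^0$ and by $1$ on $H^2$.

The main theorem of de Cataldo--Maulik--Shen--Zhang \cite{dCMSZ} provides, for $A\in\GSp(\Lambda_\BC)$ and $t\in\BC^\times$, a ring isomorphism
\begin{equation}\label{GAt}
G_{A,t}:H^*(M_d,\BC)\xrightarrow{\simeq}H^*(M_{d'},\BC),\qquad c(\gamma,k)\mapsto t^kc(A\gamma,k),
\end{equation}
which respects the perverse filtrations. They state this for $t=1$. For $t=s^2$, compose $G_{sA,1}$ with multiplication by $s^i$ on $H^i$.

We ask whether these isomorphisms come from the spaces, and which primes have to be inverted for that to happen.

\subsection{Main results}
Let $\BK\subset\BQ$ be a subring. A \emph{$\BK$-equivalence} is a zigzag of continuous maps inducing isomorphisms on $H_*(-,\BK)$. For simply connected spaces, such as $\cM_d$, this amounts to a homotopy equivalence of the $\BK$-localizations.

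\begin{thm}\label{main}
Let $\BK\subset\BQ$ be a subring, $A\in\GSp(\Lambda_\BK)$, and $t\in\BK^\times$. The following are equivalent.
\begin{enumerate}
\item[(a)] $d\equiv t\lambda_Ad' \pmod{n\BK}$.
\item[(b)] $G_{A,t}$ is induced by a $\BK$-equivalence between $M_{d'}$ and $M_d$.
\item[(c)] There is a homotopy equivalence $(\cM_{d'})_\BK\to(\cM_d)_\BK$ which pulls back $c(\gamma,k)$ to $t^kc(A\gamma,k)$ for all $\gamma$ and $k$.
\end{enumerate}
The equivalence in \textup{(c)} can be chosen to preserve the perverse filtrations on the full rational cohomology.
\end{thm}

The last sentence uses $P=W$ for $\SL_n$, which is proved in \cite{dCMS,MS2} for prime rank and in the preprint \cite{OAI} for composite rank. No other assertion of the theorem depends on it.

By Theorem \ref{main}, every rational point of $\GSp(2g)$ is realized on the spaces after inverting finitely many primes. The degree-changing isomorphism $G_{\mathrm{id},1}$ of \cite{dCMSZ} is realized after inverting the primes dividing $n/\gcd(n,d-d')$, and no smaller set of primes suffices. Our second result says that these equivalences account for all coincidences among the localized homotopy types.

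\begin{thm}\label{class}
For a subring $\BK\subset\BQ$, the following are equivalent.
\begin{enumerate}
\item[(a)] $d\equiv ud'\pmod{n\BK}$ for some $u\in\BK^\times$.
\item[(b)] $M_d$ and $M_{d'}$ are $\BK$-equivalent.
\item[(c)] $(\cM_d)_\BK$ and $(\cM_{d'})_\BK$ are homotopy equivalent.
\item[(d)] $H^*(M_d,\BK)\simeq H^*(M_{d'},\BK)$ as graded rings.
\item[(e)] $H^*(\cM_d,\BK)\simeq H^*(\cM_{d'},\BK)$ as graded rings.
\end{enumerate}
\end{thm}

\subsection{Implications for Galois conjugation}
The varieties \eqref{betti} for different $d$ are Galois conjugate, so their profinite homotopy types agree. This alone does not identify their localizations: conjugate varieties can even have different real cohomology rings \cite{Ch}. Theorem \ref{class} gives the following.

\begin{cor}
\begin{enumerate}
\item[(a)] The spaces $\cM_d$ become homotopy equivalent after inverting $n$, and also after localizing at any one prime. In particular, their rational homotopy types and rational cohomology rings do not depend on $d$.
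\item[(b)] For a prime $p\nmid n$, the spaces $\cM_d$ and $\cM_{d'}$ become homotopy equivalent after inverting $p$ if and only if $d'\equiv\pm p^kd\pmod n$ for some $k$.
\end{enumerate}
\end{cor}

Thus the relation $d\mapsto pd$, which \cite{dCMSZ} obtains on cohomology from characteristic $p$, holds for homotopy types over $\BZ[1/p]$. Together with duality and translation by $n$, it generates all relations there.

The closest earlier work is that of Shen--Zhang \cite{SZ}. They showed that the homotopy groups of $M_d$ are independent of $d$, and that $M_1$ and $M_2$ are not homotopy equivalent for $(g,n)=(2,5)$. Their Conjecture 0.4 is the equivalence of (a) and (d) in Theorem \ref{class} for $\BK=\BZ$, and they reduced it to the invariance of two lines in $H^4$. Our proof that the congruences are necessary follows their reduction. We verify the invariance in Section \ref{taut} with a Hecke operator of the kind introduced by Hausel--Mellit--Minets--Schiffmann \cite{HMMS}. It uses a flag at a moving point, as in Su's work \cite{Su}.

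\subsection{Methods}
Our main task is to construct the equivalences. For $\GL_n$ and $\BK=\BQ$ they can be obtained from \cite{dCMSZ} and the formality of varieties with pure cohomology \cite{Du}. That argument gives no control of primes and does not reach $\SL_n$.

We instead follow the model of Sullivan's unstable Adams operations \cite{Sul}. Galois conjugation gives profinite equivalences, and Section \ref{hasse} gives a criterion for replacing them by $\BK$-equivalences; compare Wilkerson's work on the genus \cite{Wi}. The criterion involves all of $H^*(\cM_d)$, even when the goal is a statement about $M_d$. In Section \ref{secB} we check it for character varieties, adapting Mellit's cell decomposition \cite{Me}. This produces the parameter $t$. In Section \ref{secD} we check it for Higgs moduli spaces over a generic curve, using the monodromy of Prym varieties studied by Looijenga \cite{Lo}; see also \cite{La} for the mapping class group action on $H^*(\cM_d)$. This produces the parameter $A$.

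We do not treat degrees which are not coprime to $n$. We also do not claim that the equivalences can be chosen to form a group action.

\section{Tautological classes}\label{taut}

\subsection{Generators}\label{gens}
Let $J$ be the moduli group of rank $1$ and degree $0$, and let $\Gamma=J[n]$. On both the Higgs and the character side we have
\[
M_d=(J\times\cM_d)/\Gamma,\qquad H^*(M_d,\BQ)=H^*(J,\BQ)\otimes R,\qquad R:=H^*(\cM_d,\BQ)^\Gamma.
\]
Non-abelian Hodge theory respects these structures and the tautological classes \cite{HT}. In particular, our theorems do not depend on the complex structure of $C$.

Let $\mathfrak t=\{y\in\BQ^n:\sum y_i=0\}$, with its standard inner product, and let $p_k=\sum y_i^k$. For a symmetric polynomial $P$ on $\mathfrak t$ and a bundle $\CE$ of rank $n$, let $P(\CE)$ be the value of $P$ at the Chern roots of $\CE$ minus their mean. Set
\[
P(\gamma)=\int_C\gamma\cup P(\CU),\qquad \xi(v)=\int_Cv\cup c_1(\CU)\quad(v\in\Lambda_\BQ).
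\]
The $\xi(v)$ generate $H^*(J,\BQ)$, and the $p_k(\gamma)$ with $2\leq k\leq n$ generate $R$ \cite{Ma}. The ring $R$ has a second grading, the \emph{weight}, in which $p_k(\gamma)$ has weight $k$ \cite{Sh}. Formula \eqref{GAt} is equivalent to
\begin{equation}\label{Gp}
\xi(v)\mapsto t\xi(Av),\qquad p_k(\gamma)\mapsto t^kp_k(A\gamma).
\end{equation}
Indeed $\overline{\ch}(\CU)=\exp(\overline{\ch}_1/n)\sum_k p_k(\CU)/k!$, and the adjoint of $A$ is a ring automorphism of $H^*(C)$.

We use the notation
\[
\omega=\tfrac12p_2(1),\quad \psi(v)=p_2(v),\quad \beta=p_2(\pt),\quad \alpha=p_3(1),\quad N=(n^2-1)(g-1).
\]
The ring $R$ vanishes above degree $2N$, since the $\SL_n$-character variety is affine of dimension $2N$. For $n\geq3$, the generators satisfy no relation in degree $\leq5$, even on the moduli space of stable bundles with fixed determinant. This holds because the unstable strata of \cite{AB} have codimension at least $3$. For $n\geq3$ we also have $H^i(\cM_d,\BQ)=R^i$ when $i\leq4$, because the endoscopic summands of \cite{MS1} lie in degrees $\geq n^2(g-1)$.

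\begin{lem}\label{sc}
For every divisor $m$ of $n$, the space $\cM_d/\Gamma[m]$ is simply connected.
\end{lem}

\begin{proof}
The smooth variety $\cM_d$ has a dense open subset which is the cotangent bundle of the moduli space of stable bundles with fixed determinant. The latter is simply connected \cite{AB}, hence so is $\cM_d$. By \cite{Ar}, it remains to generate $\Gamma[m]$ by elements with fixed points. In \eqref{betti}, take for $(a_i,b_i)$ a clock and a shift matrix with commutator $\zeta_n^d$, scaled into $\SL_n$, and set the other entries equal to $1$. Multiplying $a_i$ or $b_i$ by an $n$-th root of unity gives a conjugate tuple. These operations generate the group.
\end{proof}

\subsection{A Hecke operator}

\begin{prop}\label{F}
There is a linear operator $\sF$ on $R$, lowering degree and weight by $2$, such that $\sF\omega=-N$ and
\[
\{x,x'\}:=\sF(xx')-\sF(x)x'-x\sF(x')
\]
is a graded derivation in each variable, with
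$\{P(\gamma),P'(\gamma')\}=\langle dP,dP'\rangle(\gamma\gamma')$.
\end{prop}

\begin{proof}
Choose distinct $r_1,\dots,r_n\in\BC$ with sum zero and with no vanishing proper nonempty subsum. Let $X$ be the moduli space of the following data: $s\in\BC$; a point $q\in C$; a stable pair $\theta:\CE\to\CE\otimes\Omega_C(q)$ of rank $n$ and degree $d$; and a full flag in $\CE_q$ preserved by the residue, which acts by $sr_i$ on the $i$-th graded piece.

The map $(s,q):X\to\BC\times C$ is smooth. Indeed, the obstruction space is dual to the scalar endomorphisms, and the trace identifies the obstruction with that for $(\det\CE,\mathrm{tr}\,\theta)$, which vanishes. Scaling $(s,\theta)$ makes $X$ semiprojective, by properness of the Hitchin map. Therefore restriction identifies $H^*(X,\BQ)$ with the cohomology of each fiber $X_s$; see \cite[Corollary 1.3.3]{HRV} and its proof.

Let $y_i$ be the first Chern classes of the graded pieces of the flag, minus their mean. Consider the subring of $H^*(X,\BQ)$ generated by the $P(\gamma)$, the $y_i$, and $q^*H^*(C,\BQ)$. We omit $q^*$ from the notation and put $K_C=c_1(\Omega_C)$.

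For $s=1$, the residue theorem excludes proper $\theta$-invariant subbundles, so stability is automatic. Elementary modifications along the eigenlines of the residue therefore give automorphisms $T_\nu$ of $X_1$, for $\nu\in\mathfrak t\cap\BZ^n$. If $\delta\in H^2(C\times X_1)$ is the class of the graph of $q$, then
\[
T_\nu^*y=y+K_C\nu,\qquad T_\nu^*P(\CE)=P(\CE)-\delta\cdot\big(\partial_\nu P+\tfrac12K_C\partial_\nu^2P\big)(y).
\]
For a single modification and the Chern character, the second formula is Grothendieck--Riemann--Roch. It is compatible with products and with composition, since $\delta^2=-K_C\delta$, $\delta P(\CE)=\delta P(y)$, and $K_C^2=0$. Hence $T_\nu^*$ acts unipotently on our subring. Its logarithm is the derivation
\[
D_\nu P(\gamma)=-\gamma\,\partial_\nu P(y),\qquad D_\nu y=K_C\nu,\qquad D_\nu\gamma=0,
\]
which is linear in $\nu$. Let $\square=\sum_aD_a^2$, summed over an orthonormal basis of $\mathfrak t_\BR$. This operator is defined over $\BQ$.

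On $X_0$ the residue is a section of a vector bundle with Euler class $\pm\Delta$, where $\Delta=\prod_{i<j}(y_i-y_j)$. Its zero locus is the flag bundle $\mathrm{Fl}$ of $\CU$ over $C\times M_d$. A class which vanishes on $\mathrm{Fl}$ is therefore killed by $\Delta$. Choose the sign of $\Delta$ so that its integral over a flag variety is $n!$. For a polynomial $x$ in the classes $P(\gamma)$, put
\[
\sF(x)=\frac1{2\cdot n!}\int_{\mathrm{Fl}/M_d}\square(\Delta x)\ \in R.
\]
By the preceding observation, this depends only on the image of $x$ in $R$. It lowers degree and weight by $2$. Since $\square\Delta=0$, we have
\[
\{x,x'\}=\frac1{n!}\int_{\mathrm{Fl}/M_d}\Delta\sum_aD_ax\,D_ax',
\]
which gives the assertions on the bracket. Finally,
\[
\square(\Delta\omega)=-(n-1)K_C\Delta-n(n-1)K_C\Delta=-(n^2-1)K_C\Delta,
\]
so $\sF\omega=-N$.
\end{proof}

For $x$ of weight $w$ we have $\{\omega,x\}=wx$. Hence $\omega$ and $-\sF$ generate an action of $\mathfrak{sl}_2$ on $R$, and
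\begin{equation}\label{sl2}
\sF(\omega^jx)=\omega^j\sF x+j(w+j-1-N)\,\omega^{j-1}x.
\end{equation}
If $x\neq0$ and $w\leq N$, then $\omega^{N-w}x\neq0$. Moreover, $\omega^{N-w+1}x=0$ if and only if $\sF x=0$.

\subsection{The congruence}

\begin{lem}\label{lines}
Let $n\geq3$. Then
\begin{align*}
\BQ\alpha&=\{z\in R^4:\ \omega^{N-2}z=0\},\\
\BQ\beta&=\{z\in R^4:\ \omega^{N-4}z\cdot R^3\subset\omega^{N-5}\cdot R^3\cdot R^3\cdot R^3\}.
\end{align*}
\end{lem}

\begin{proof}
We have $N\geq8$ and $R^3=\psi(\Lambda_\BQ)$. The classes $\beta,\alpha,\omega^2$ form a basis of $R^4$ and have weights $2,3,4$. Both right-hand sides are graded by weight, so it suffices to test these three classes. The operator $\sF$ kills $\alpha$, $\beta$, and $\psi(v)$ for reasons of degree and weight. This proves the first equality.

The space $\omega^{N-5}R^3R^3R^3$ has weight $2N-4$. Let $v\neq0$. The classes $\omega^{N-2}\psi(v)$ and $\omega^{N-4}\alpha\psi(v)$ have other weights. Both are nonzero, the second because $\sF(\alpha\psi(v))=6p_3(v)\neq0$. This excludes $\omega^2$ and $\alpha$.

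Choose $v',v''$ orthogonal to $v$ with $\langle v',v''\rangle=1$, and put $x=\psi(v')\psi(v'')\psi(v)$. Then $\sF x=4\beta\psi(v)$, and $\omega^{N-4}x=0$ since it has degree $2N+1$. Now \eqref{sl2} gives
\[
4\omega^{N-4}\beta\psi(v)=-(N-4)\,\omega^{N-5}x.\qedhere
\]
\end{proof}

The next argument is the lattice comparison of \cite[Section 2]{SZ}, carried out over $\BK$.

\begin{prop}\label{nec}
Let $\varphi$ be a graded ring isomorphism $H^*(M_d,\BK)\to H^*(M_{d'},\BK)$ or $H^*(\cM_d,\BK)\to H^*(\cM_{d'},\BK)$. Then $d\equiv ud'\pmod{n\BK}$ for some $u\in\BK^\times$. If $\varphi$ acts on tautological classes by \eqref{GAt}, with $(A,t)$ as in Theorem \ref{main}, then one can take $u=t\lambda_A$.
\end{prop}

\begin{proof}
For $n=2$ the congruence holds for every unit $u$. Let $n\geq3$. The rational indecomposables of degree $4$ have basis $\alpha,\beta$. Since $R^2=\BQ\omega$, Lemma \ref{lines} shows that $\varphi$ acts on them by $\alpha\mapsto a\alpha$ and $\beta\mapsto b\beta$. In the case of $M_d$, we apply the lemma to the quotient $R$ of the cohomology by the ideal generated by $H^1$.

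The ring $H^*(M_d,\BZ)$ is generated by the Chern classes of the K\"unneth factors of $\CU$ in topological $K$-theory \cite[Theorem 3]{Ma}. The even factors have Chern characters $\int_C\pt\cup\ch(\CU)$ and $\int_C\ch(\CU)$, and $c_2\equiv-\ch_2$ modulo decomposables. So the image of $H^4(M_d,\BK)$ in the indecomposables has $\BK$-basis
\begin{equation}\label{lattice}
\frac\beta2,\qquad \frac\alpha6+\frac dn\cdot\frac\beta2.
\end{equation}
The image of $H^4(\cM_d,\BK)$ contains this lattice. It is no larger, because the same Chern classes generate the integral cohomology of the moduli space of stable bundles with fixed determinant \cite[Theorem 9.11]{AB}.

The map $\varphi$ matches the lattices \eqref{lattice} for $d$ and $d'$. Hence $a,b\in\BK^\times$ and $bd\equiv ad'\pmod{n\BK}$. Take $u=a/b$. Under \eqref{Gp} we have $a=t^3\lambda_A$ and $b=t^2$.
\end{proof}

\section{A Hasse principle for homotopy equivalences}\label{hasse}

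In Sections \ref{hasse}--\ref{secD} we assume $\BK\neq\BQ$. Put
\[
\hK=\prod_{\ell\notin\BK^\times}\BZ_\ell,\qquad \BA=\hK\otimes\BQ.
\]
For a finitely generated $\BK$-module $E$, write $\widehat E=E\otimes_\BK\hK=\varprojlim E/mE$. The ring $\hK$ is faithfully flat over $\BK$. Every additive map between modules of the form $\widehat E$ is $\hK$-linear.

\subsection{Unipotent triples}
A \emph{triple} consists of finite-dimensional $\BQ$-vector spaces $V,V'$ and an $\BA$-linear isomorphism $f:V\otimes\BA\to V'\otimes\BA$. Triples form an abelian tensor category. A triple is \emph{rational} if $f(V)=V'$, and \emph{unipotent} if it is an iterated extension of rational triples. For graded spaces these terms are understood degree by degree.

Unipotent triples are closed under subquotients, extensions, tensor products, and duals. Those of rank one are rational. Every triple has a largest rational subobject, given by $\{v\in V:f(v)\in V'\}$. By iteration, a unipotent triple has a canonical filtration with rational graded pieces.

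\subsection{Orbits}
Call a group homomorphism $G\to G'$ a \emph{completion} if it respects finite subnormal series of $G$ and $G'$ and induces on each successive quotient a map $E\to\widehat E$, with $E$ a finitely generated $\BK$-module. An extension of completions is a completion.

Compatible actions of $G$ on $E$ and of $G'$ on $\widehat E$ are \emph{triangular} if $E$ has a finite filtration by submodules whose completions are preserved by $G'$, with trivial action on the graded pieces.

\begin{lem}\label{orbit}
Let $G\to G'$ be a completion and $E$ a finitely generated $\BK$-module.
\begin{enumerate}
\item[(a)] Let $\rho:G\to E$ and $\rho':G'\to\widehat E$ be compatible homomorphisms. Then $\rho(G)$ is a submodule with completion $\rho'(G')$, and $\ker\rho\to\ker\rho'$ is a completion.
\item[(b)] For triangular actions and $e\in E$, the map $G_e\to G'_e$ of stabilizers is a completion, and $G'e\cap E=Ge$.
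\end{enumerate}
\end{lem}

\begin{proof}
For (a), we ascend the series $G_i$, $G'_i$. Suppose the assertion on images holds for $i-1$. The induced map $G_i/G_{i-1}\to E/\rho(G_{i-1})$ is additive, hence $\BK$-linear. The corresponding map for $G'$ is $\hK$-linear, so it is obtained by tensoring with $\hK$. By flatness, their images and kernels correspond. These kernels are the successive quotients of $\ker\rho$ and $\ker\rho'$.

For (b), let $E_1$ be the first step of the filtration and let $e'\in G'e\cap E$. By induction applied to $E/E_1$, we may move $e'$ by $G$ so that $e'-e\in E_1$, and replace $G,G'$ by the stabilizers of $e$ modulo $E_1$. Then $\rho(x)=xe-e$ defines compatible homomorphisms to $E_1$ and $\widehat E_1$. Part (a) gives the claim on stabilizers. It also gives $e'-e\in\widehat{\rho(G)}\cap E_1=\rho(G)$.
\end{proof}

\subsection{Descent of equivalences}
Let $B$ be a finite connected complex. Let $X\to B$ and $Y\to B$ be fibrations whose fibers $X_b,Y_b$ are simply connected and homotopy equivalent to finite complexes. Write $X_\BK$ for the fiberwise localization, and $\widehat X$ for the fiberwise completion at the primes $\ell\notin\BK^\times$. We have $H^*(\widehat X,\hK)=H^*(X,\BK)\otimes\hK$, and likewise for the fibers.

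\begin{prop}\label{descent}
Let $f:\widehat X\to\widehat Y$ be an equivalence over $B$ such that $(H^*(Y_b,\BQ),H^*(X_b,\BQ),f^*)$ is unipotent. Let $v_1,\dots,v_r$ be elements of the tensor algebra of $H^*(Y,\BQ)$ whose images under $f^*$ are rational. Then there is an equivalence $h:X_\BK\to Y_\BK$ over $B$ with $h^*v_i=f^*v_i$ for all $i$.
\end{prop}

\begin{proof}
\emph{Step 1: the triples of rational homotopy groups of the fibers are unipotent.} Let $\tau_m$ denote the $m$-th Postnikov section, which commutes with completion. Suppose that the cohomology triple of $\tau_{m-1}$ is unipotent, as it is for $m=2$. By the relative Hurewicz theorem, the dual of $\pi_m(X_b)\otimes\BQ$ is $H^{m+1}(\tau_{m-1}X_b,X_b;\BQ)$. The long exact sequence shows that its triple is unipotent. The Serre spectral sequence of $\tau_m\to\tau_{m-1}$ then shows that the cohomology triple of $\tau_m$ is unipotent. These sequences are sequences of triples, because with coefficients in $\hK$ they depend only on the completed spaces.

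\emph{Step 2: towers.} Filter $\pi_m\otimes\BK$ by its torsion submodule and by the preimage of the canonical filtration. This filtration is invariant under $\pi_1(B)$. On each graded piece, $f$ identifies the $\BK$-module for $X$ with the one for $Y$. This is clear for the torsion piece, and for the others it follows from $\BQ\cap\hK=\BK$.

Accordingly, refine the fiberwise Postnikov towers of $X_\BK$ and $Y_\BK$ to towers $(X_j)$ and $(Y_j)$ with $X_0=Y_0=B$. Both $X_j\to X_{j-1}$ and $Y_j\to Y_{j-1}$ have fiber $K(E_j,m_j)$, where $m_j\geq2$ and $E_j$ is a local system of finitely generated $\BK$-modules on $B$. They are classified by
\[
k_j^X\in H^{m_j+1}(X_{j-1},E_j),\qquad k_j^Y\in H^{m_j+1}(Y_{j-1},E_j).
\]
The map $f$ gives an equivalence of the completed towers which is the identity on $B$ and on every $\widehat E_j$.

Let $\CI_j(X,Y)$ be the space of equivalences between the towers up to level $j$ which are the identity on $B$ and on $E_1,\dots,E_j$. It is the homotopy fiber over $k_j^X$ of
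\begin{equation}\label{fib}
\CI_{j-1}(X,Y)\to\mathrm{Map}_B\big(X_{j-1},K_B(E_j,m_j+1)\big),\qquad h\mapsto h^*k_j^Y.
\end{equation}
Here $K_B$ is the fiberwise Eilenberg--MacLane space, so the target has homotopy groups $\pi_i=H^{m_j+1-i}(X_{j-1},E_j)$. Put $\CI_j=\CI_j(X,X)$, and define $\widehat\CI_j$ in the same way for the completed tower.

\emph{Step 3: the maps $\pi_i\CI_j\to\pi_i\widehat\CI_j$ are completions for all $i\geq0$.} Let $E$ be a local system of finitely generated $\BK$-modules on $B$. Then $H^a(\widehat X_j,\widehat E)$ is the completion of the finitely generated module $H^a(X_j,E)$. We claim that $\pi_0\CI_j$ and $\pi_0\widehat\CI_j$ act triangularly on these modules. This is clear for $j=0$. In general we use the Serre spectral sequence of $X_j\to X_{j-1}$. Its coefficient systems $H^*(K(E_j,m_j),E)$ come from $B$ and are fixed by the automorphisms. Triangularity passes to extensions and to subquotients defined over $\BK$, so the claim follows by induction.

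Now use induction on $j$ and the long exact sequence of \eqref{fib} for $Y=X$. For $i\geq1$ it expresses $\pi_i\CI_j$ as an extension of a kernel by a cokernel, and Lemma \ref{orbit}(a) applies to both. For $i=0$ the kernel is replaced by the stabilizer of $k_j^X$, to which Lemma \ref{orbit}(b) applies.

\emph{Step 4: construction of $h$.} Suppose that $h\in\CI_{j-1}(X,Y)$ is given. Its completion differs from $f$ by an element of $\pi_0\widehat\CI_{j-1}$, and $f^*k_j^Y=k_j^X$. So $h^*k_j^Y$ and $k_j^X$ lie in one orbit of this group. By Lemma \ref{orbit}(b) they lie in one orbit of $\pi_0\CI_{j-1}$. After changing $h$, we can therefore lift it to $\CI_j(X,Y)$. Thus all these spaces are nonempty.

Choose $j$ so that $X_j$ and $Y_j$ are the fiberwise Postnikov sections of some order $m>\dim X+\dim Y+1$. Apply Lemma \ref{orbit}(b) once more, to a sum of tensor powers of $H^*(X,\BK)/\mathrm{torsion}$. After clearing denominators in the $v_i$, it yields $h\in\CI_j(X,Y)$ with $h^*v_i=f^*v_i$. The composite $X\to X_j\to Y_j$ lifts to $Y_\BK$ for dimension reasons. On fibers, the lift is an isomorphism on $\BK$-homology in degrees below $m$, hence in all degrees. It induces the required equivalence.
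\end{proof}

\section{Conjugation of character varieties}\label{secB}

\subsection{From conjugation to $\BK$-equivalences}
Let $\sigma\in\mathrm{Aut}(\BC)$, with cyclotomic character $\chi(\sigma)\in\widehat\BZ^\times$. For a complex variety $X$, the projection $X^\sigma\to X$ is an isomorphism of schemes. By the comparison theorem of \'etale homotopy theory, it induces an equivalence between the profinite completions of $X^\sigma(\BC)$ and $X(\BC)$; see \cite{AM} and \cite[Section 8]{Fr}. The construction of \cite{Fr} is functorial, so this equivalence is equivariant for algebraic actions of finite groups.

In particular, we regard $H^*(X)$ as the triple $(H^*(X,\BQ),H^*(X^\sigma,\BQ),\sigma^*)$, and similarly $H_c^*(X)$. For an algebraic cycle $Z$ of codimension $k$ on a smooth variety,
\begin{equation}\label{cycle}
\sigma^*[Z]=\chi(\sigma)^{-k}[Z^\sigma].
\end{equation}
In the next statement, $M=(J\times\cM)/\Gamma$ carries either of its two algebraic structures.

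\begin{prop}\label{criterion}
Suppose that $H^*(\cM)$ is unipotent and that $H^1(J)$ and $R$ are rational.
\begin{enumerate}
\item[(a)] There is an equivalence $(\cM^\sigma)_\BK\to\cM_\BK$ inducing $\sigma^*$ on $R$. Given finitely many subtriples $(W,W')$ of $H^*(\cM)$, it can be chosen to carry each $W$ to $W'$.
\item[(b)] There is a $\BK$-equivalence between $M^\sigma$ and $M$ inducing $\sigma^*$ on $H^*(M,\BQ)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Proposition \ref{descent} with $B$ a point. As tensors we take a basis of $R$ and a generator of the top exterior power of each $W$. The latter has rational image because it spans a unipotent triple of rank one.

For (b), let $\Gamma'$ be the kernel of $\Gamma\to\Gamma\otimes\BK$. The space $Z=\cM/\Gamma'$ is simply connected by Lemma \ref{sc}. Its cohomology is unipotent, and it carries an action of $\Gamma\otimes\BK$. Put $L=\pi_1(J)$, so that $\Gamma=L/nL$. For a lattice $L_0\subset L_\BK$ which spans $L_\BK$ over $\BK$, define
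\[
Z(L_0)=(L_\BR\times Z)/L_0,
\]
where $L_0$ acts on $Z$ through $L_\BK\to\Gamma\otimes\BK$.

The quotient map by a finite group is a $\BK$-equivalence if the order of the group is invertible in $\BK$ and its elements are homotopic to the identity. This applies to
\[
M\simeq(L_\BR\times\cM)/L\longrightarrow Z(L),
\]
since $\Gamma'$ acts by translations of $L_\BR$. It also applies to $Z(L_1)\to Z(L_0)$ for two lattices $L_1\subset L_0$ as above. Indeed, their index is invertible in $\BK$ and so is prime to $|\Gamma\otimes\BK|$. Every deck transformation is therefore represented by an element acting trivially on $Z$. Thus $M$ is $\BK$-equivalent to each $Z(L_0)$, compatibly with the decomposition $H^*(J,\BQ)\otimes R$.

The same holds for $M^\sigma$. Since $H^1(J)$ is rational, conjugation identifies $\pi_1(J^\sigma)\otimes\BK$ with $L_\BK$. This respects the maps to $\Gamma\otimes\BK$, because multiplication by $n$ on $J$ is an algebraic $\Gamma$-covering. So $M^\sigma$ is $\BK$-equivalent to $Z^\sigma(L)$. The equivariant profinite equivalence between $Z^\sigma$ and $Z$ identifies the fiberwise completions of $Z^\sigma(L)$ and $Z(L)$ over $B=L_\BR/L$, and induces $\sigma^*$ on $H^*(J)\otimes R$. Apply Proposition \ref{descent} with a basis of this ring as the $v_i$.
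\end{proof}

\subsection{Cell decompositions}
We now give $\cM_d$ the algebraic structure \eqref{betti}.

\begin{prop}\label{tate}
If the image of $\chi(\sigma)$ in $\hK$ lies in $\BK$, then $H^*(\cM_d)$ is unipotent.
\end{prop}

\begin{proof}
Call a variety \emph{good} if its triple $H_c^*$ is unipotent. By the assumption on $\chi(\sigma)$, affine spaces and tori are good. So are products of good varieties, affine space bundles over good varieties, and varieties stratified by good ones.

Let $G=\SL_n$, with Borel subgroup $TU$, and let $\mu:G^{2g}\to G$ be the product of commutators. Put $z=\zeta_n^d$ and $Y=\mu^{-1}(zU)$. We first show that $Y$ is good, by the method of \cite{Me}.

Given $(a,b)\in G^2$ and a flag $F_0$, there are unique flags $F_1,\dots,F_4$ with
\begin{equation}\label{handle}
b(F_3,F_2)=(F_0,F_1),\qquad a(F_1,F_2)=(F_4,F_3).
\end{equation}
They satisfy $F_4=[a,b]F_0$, and their successive relative positions have the form $w,w',w^{-1},w'^{-1}$. Fix $w,w'$ and representatives $\dot w,\dot w'$ in the normalizer $N_G(T)$. A lift $\widetilde F_0\in G/U$ then determines lifts $\widetilde F_i$ with successive positions $\dot w,\dot w',\dot w^{-1},\dot w'^{-1}$. Define $s,s'\in T$ by $b\widetilde F_3=\widetilde F_0s$ and $a\widetilde F_1=\widetilde F_4s'$. For given flags and given $s,s'$, the solutions $(a,b)$ of \eqref{handle} form a torsor under a unipotent group. Moreover, $b\widetilde F_2=\widetilde F_1w^{-1}(s)$ and $a\widetilde F_2=\widetilde F_3w'^{-1}(s')$. Hence $[a,b]\widetilde F_0$ is the translate of $\widetilde F_4$ by the value at $(s,s')$ of a homomorphism $T^2\to T$.

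Apply this to the $g$ commutators from right to left, starting at $\widetilde F_0=U$, and stratify $Y$ by the relative positions. Reduced words identify the chains of flags with given positions with an affine space $\BC^r$. The last lifted flag is, up to a constant element of $T$, the class of
\[
m(y)=x_{i_1}(y_1)\dot s_{i_1}\cdots x_{i_r}(y_r)\dot s_{i_r},
\]
where the $x_i$ are the simple root subgroups. So each stratum of $Y$ is an affine space bundle over a variety
\begin{equation}\label{stratum}
\{(s,y)\in T^{2g}\times\BC^r:\ m(y)\,\eta(s)\in t_0U\},
\end{equation}
with $\eta:T^{2g}\to T$ a homomorphism and $t_0\in T$.

Write $m(y)\in U\nu(y)U$ with $\nu(y)\in N_G(T)$. Following Deodhar \cite{Deo}, we stratify $\BC^r$ into pieces $\BG_m^a\times\BC^b$ on which $\nu$ is a constant times a homomorphism $\BG_m^a\to T$. To pass from $r$ to $r+1$, translate the new coordinate $y'$ by a regular function on the old piece so that the new double coset is $U\nu x_i(y')\dot s_iU$. If $s_i$ increases the length of $\nu$, this is $U\nu\dot s_iU$. Otherwise it is $U\nu\dot s_iU$ for $y'=0$ and $U\nu\alpha_i^\vee(y')U$ for $y'\neq0$, by a calculation in $\SL_2$. This completes the induction. Each resulting piece of \eqref{stratum} is empty, or is the product of an affine space with a fiber of a homomorphism of tori. Such a fiber is a disjoint union of tori. Thus $Y$ is good.

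Next put $Y_0=\mu^{-1}(z)$ and $\mathcal B=G/TU$. The bundle $\widetilde Y=G\times^{TU}Y\to\mathcal B$ is trivial over the Schubert cells, so $\widetilde Y$ is good. On $\widetilde Y$, the expression $z^{-1}\mu-1$ is a section of the bundle with fiber $\mathrm{Lie}\,U$, and its zero locus is $\mathcal B\times Y_0$. Cup product with the pullback of the Thom class, followed by restriction, gives
\[
H_c^*(\mathcal B\times Y_0)\to H_c^{*+n(n-1)}(\widetilde Y)\to H_c^{*+n(n-1)}(\mathcal B\times Y_0).
\]
The composite is multiplication by the Euler class, which is $\pm n!$ times the point class of $\mathcal B$. So the image of the restriction map contains $H^{n(n-1)}(\mathcal B)\otimes H_c^*(Y_0)$. Therefore $Y_0$ is good.

Finally, $Y_0$ is smooth and is a $\mathrm{PGL}_n$-torsor over $\cM_d$. The group $\mathrm{PGL}_n$ is good by the Bruhat decomposition. By Poincar\'e duality, $H^*(Y_0)$ and $H^*(\mathrm{PGL}_n)$ are unipotent. The descent spectral sequence $H^j(\mathrm{PGL}_n^i\times Y_0)\Rightarrow H^{i+j}(\cM_d)$ finishes the proof.
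\end{proof}

\subsection{Changing the degree}

\begin{thm}\label{thmB}
Let $u\in\BK^\times$ satisfy $d\equiv ud'\pmod{n\BK}$. Then \textup{(b)} and \textup{(c)} of Theorem \ref{main} hold for $(A,t)=(\mathrm{id},u)$. The equivalence in \textup{(c)} can be chosen to preserve the weight filtrations of the character varieties.
\end{thm}

\begin{proof}
The cyclotomic character is surjective. Choose $\sigma$ so that $\chi(\sigma)$ has $\ell$-component $u^{-1}$ for $\ell\notin\BK^\times$, and $d'/d$ for the remaining primes $\ell\mid n$. Then $\chi(\sigma)d\equiv d'\pmod n$. So $\sigma$ carries the character varieties of degree $d$ to those of degree $d'$.

On $H^1(J)=H^1(\BG_m^{2g})$, the map $\sigma^*$ is multiplication by $u$. The classes $p_k(\gamma)$ are K\"unneth components of a class pulled back from $B\mathrm{PGL}_n$ along an algebraic map, in which $C$ is replaced by a constant simplicial scheme \cite{Sh}. Hence
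\[
\sigma^*p_k(\gamma)=\chi(\sigma)^{-k}p_k(\gamma)=u^kp_k(\gamma),
\]
as in \cite[Section 1.3]{SZ}. By Proposition \ref{tate}, the hypotheses of Proposition \ref{criterion} are satisfied. Conjugation preserves weight filtrations, so their steps are subtriples.
\end{proof}

\section{Conjugation of Higgs moduli spaces}\label{secD}

Let $\mathcal S$ be the Hilbert scheme over $\BQ$ of smooth tricanonical curves of genus $g$ with a marked point. It is smooth and geometrically connected, and $\pi_1(\mathcal S(\BC))$ surjects onto the mapping class group. In this section $(C,x)$ is the fiber at a very general complex point of $\mathcal S$. This point embeds the function field $\mathbf k=\BQ(\mathcal S)$ in $\BC$.

We use the Higgs moduli spaces, with determinant $\mathcal O(dx)$ for $\cM_d$. They are defined over $\mathbf k$, so they coincide with their conjugates under $\mathrm{Aut}(\BC/\mathbf k)$. This group surjects onto $\pi_1^{\mathrm{\acute et}}(\mathcal S)$, which is an extension of $\mathrm{Gal}(\overline\BQ/\BQ)$ by the profinite completion of $\pi_1(\mathcal S(\BC))$. In particular, its action on $H^1(C,\widehat\BZ)$ has image $\GSp(\Lambda\otimes\widehat\BZ)$. The multiplier of this action is $\chi^{-1}$.

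\subsection{Prym varieties}
Let $\widetilde C\to C$ be the pullback of multiplication by $n$ on the Jacobian along the Abel--Jacobi map based at $x$. This $\Gamma$-covering extends over $\mathcal S$. We have
\[
V:=H^1(\widetilde C,\BQ)=\bigoplus_\kappa V_\kappa,
\]
where $\kappa$ runs over the cyclic quotients of $\Gamma$. The trivial quotient contributes $\Lambda_\BQ$.

Let $\kappa$ have order $m>1$, and put $\zeta=\zeta_m$. There are standard curves $a_1,b_1,\dots,a_g,b_g$ on $C$ such that the cyclic covering has monodromy $\zeta$ along $b_g$ and trivial monodromy along the others. The last handle has no twisted cohomology, so
\begin{equation}\label{split}
V_\kappa\simeq\BQ^{2g-2}\otimes\BQ(\zeta).
\end{equation}
Up to a rational constant, the polarization is the trace of the skew-hermitian extension of the standard symplectic form. Let $\bH_\kappa$ be the special unitary group of this form, viewed over $\BQ$, if $m\geq3$. Let $\bH_\kappa=\mathrm{Sp}(V_\kappa)$ if $m\leq2$. Each $\bH_\kappa$ is simply connected, almost $\BQ$-simple, and isotropic.

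Let $\bH\subset\GL(V)$ be the Hodge group, that is, the stabilizer of all Hodge classes in the tensor powers of $V$. It is connected and reductive.

\begin{lem}\label{hodge}
The group $\bH$ is the identity component of the Zariski closure of the monodromy group. For some set $I$ of cyclic quotients containing the trivial one, the projection $\bH\to\prod_{\kappa\in I}\bH_\kappa$ is an isomorphism.
\end{lem}

\begin{proof}
By Riemann--Roch, each nontrivial eigenspace of $\Gamma$ on $V_\BC$ has $h^{1,0}=h^{0,1}=g-1$. So $\det_{\BQ(\zeta)}V_\kappa$ consists of Hodge classes, and $\bH\subset\prod_\kappa\bH_\kappa$. The connected monodromy group $\bH_0$ is normal in $\bH$ \cite{An}.

The group $\bH_0$ surjects onto each $\bH_\kappa$. This goes back to Looijenga \cite{Lo}, and can be seen as follows. Dehn twists on the first $g-1$ handles show that the Lie algebra of the image contains $\mathfrak{sp}_{2g-2}(\BQ)$. This settles $m=2$, and $m=1$ is classical. For $m\geq3$ put $F=\BQ(\zeta+\zeta^{-1})$. Join two parallel copies of $a_1$ by a band running once around $b_g$. The resulting simple closed curve has twisted class $(1-\zeta)a_1$, up to a root of unity. The logarithm of its Dehn twist is $2-\zeta-\zeta^{-1}$ times that for $a_1$. Taking brackets, we obtain $\mathfrak{sp}_{2g-2}(F)$. For $g=2$ this is all of $\mathrm{Lie}\,\bH_\kappa$. For $g\geq3$, its complement is the primitive part of $\bigwedge^2F^{2g-2}$, an irreducible module. The twist along the analogous band sum of $a_1$ and $a_2$ has a nonzero component there.

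A connected normal complement of $\bH_0$ in $\bH$ commutes with $\bH_0$, so it projects trivially to each $\bH_\kappa$. Hence $\bH=\bH_0$. The connected center is trivial for the same reason. Now write the simply connected cover of $\bH$ as a product of almost $\BQ$-simple factors. The projection to $\bH_\kappa$ is an isomorphism on one factor and kills the others. Every factor survives for some $\kappa$. Choose one such $\kappa$ for each factor, including the trivial quotient.
\end{proof}

\begin{prop}\label{rational}
For every $A'\in\GSp(\Lambda_\BK)$ there is $\sigma\in\mathrm{Aut}(\BC/\mathbf k)$ such that the triple $V$ is rational and $\sigma^*=A'$ on $\Lambda\otimes\hK$.
\end{prop}

\begin{proof}
Choose $\sigma_0$ acting by $A'$ on $\Lambda\otimes\hK$. Then the image of $\chi(\sigma_0)$ in $\hK$ is rational. By Deligne's theorem \cite{De}, Hodge classes on abelian varieties are absolute Hodge. So $\sigma_0^*c$ is rational for every Hodge class $c$ in a tensor power of $V$. The equations $\rho c=\sigma_0^*c$ therefore define a $\BQ$-subvariety $\CP\subset\GL(V)$. It contains the $\BA$-point $\sigma_0^*$, and hence is a right $\bH$-torsor.

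We claim that $\CP$ has a rational point which restricts to $A'$ on $\Lambda_\BQ$. By Lemma \ref{hodge}, restriction identifies $\CP$ with $\prod_{\kappa\in I}\CP_\kappa$. Here $\CP_\kappa$ is the $\bH_\kappa$-torsor of maps $V_\kappa\to V_{\sigma_0\kappa}$ which have the same effect as $\sigma_0^*$ on the action of $\Gamma$, on the polarization, and, for $m\geq3$, on the determinant over $\BQ(\zeta)$.

For the trivial quotient we take $A'$. For the others, \eqref{split} provides a rational map satisfying the first two conditions: take the tensor product of an element of $\GSp_{2g-2}(\BQ)$ with an automorphism of $\BQ(\zeta)$. When $m\geq3$, its determinant differs from the required one by some $\varepsilon\in\BQ(\zeta)$. We have $\varepsilon\bar\varepsilon=1$, since the map differs from $\sigma_0^*$ by a unitary transformation over $\BA$. To correct the determinant, multiply a non-isotropic line by $\varepsilon^{\pm1}$ and fix its orthogonal complement. This proves the claim. Call the rational point $\rho$.

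Let $\bH'$ be the kernel of $\bH\to\mathrm{Sp}(\Lambda_\BQ)$, so that $\rho^{-1}\sigma_0^*\in\bH'(\BA)$. We use two forms of strong approximation. First, a Zariski dense subgroup of an arithmetic subgroup of a simply connected semisimple $\BQ$-group has open closure in the finite adelic points \cite{No}. By Lemma \ref{hodge}, the image of $\mathrm{Aut}(\BC/\mathbf k)$ in $\GL(V\otimes\BA)$ thus contains an open subgroup $O$ of $\bH'(\BA)$. Second, $\bH'(\BQ)$ is dense in $\bH'(\BA)$, because $\bH'$ is simply connected with isotropic factors \cite[Theorem 7.12]{PR}.

Write $\rho^{-1}\sigma_0^*=ho$ with $h\in\bH'(\BQ)$ and $o\in O$. Then $\rho h=\sigma_0^*o^{-1}$ is rational, restricts to $A'$, and is induced by an element of $\mathrm{Aut}(\BC/\mathbf k)$.
\end{proof}

\subsection{Realizing similitudes}

\begin{lem}\label{span}
The space $H^*(\cM_d,\BQ)$ is spanned by the classes $\int_{\widetilde C^a}\gamma\cup[Z]$, where $a\geq0$, $\gamma\in H^*(\widetilde C^a,\BQ)$, and $Z$ is an algebraic cycle on $\widetilde C^a\times\cM_d$.
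\end{lem}

\begin{proof}
Hoskins--Pepin Lehalleur \cite{HPL} prove that the motive of $\cM_d$, with coefficients in $\BQ(\zeta_n)$, is a sum over $e\in\Gamma$ of Tate twists of isotypic parts of the motives of the fixed loci $\cM_d^e$. The relevant character of $\Gamma$ is the one attached to $e$ by the Weil pairing.

Let $C_e\to C$ be the cyclic covering defined by $e$, of degree $m$. By Maulik--Shen \cite[Theorem 0.3 and its proof]{MS1}, that isotypic part of $H^*(\cM_d^e)$ is a quotient of the cohomology of a moduli space of stable $\GL_{n/m}$-Higgs bundles of coprime degree on $C_e$. The quotient map is composed of a restriction, a finite pushforward, and an isotypic projector, so it is motivic. The cohomology of the $\GL_{n/m}$ moduli space is tautologically generated. It is therefore spanned by K\"unneth components of algebraic cycles on its products with the powers of $C_e$.

Since $\widetilde C$ covers $C_e$, the lemma follows with coefficients in $\BQ(\zeta_n)$. Expanding the cycles in a basis of this field gives the rational statement.
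\end{proof}

\begin{thm}\label{thmD}
Let $A\in\GSp(\Lambda_\BK)$. Then \textup{(b)} and \textup{(c)} of Theorem \ref{main} hold for $d'=d$ and $t=\lambda_A^{-1}$. The equivalence in \textup{(c)} can be chosen to preserve the perverse filtration.
\end{thm}

\begin{proof}
Put $\lambda=\lambda_A$, and take $\sigma$ from Proposition \ref{rational} for $A'=\lambda^{-1}A$. The multiplier of $A'$ is $\lambda^{-1}$, so $\chi(\sigma)=\lambda$ in $\hK$. All the triples $H^*(\widetilde C^a)$ are rational. By Lemma \ref{span} and \eqref{cycle}, the triple $H^*(\cM_d)$ is rational too.

With our extension of $A$, we have $\sigma^*=\lambda^{-1}A$ on all of $H^*(C)$. The conjugate of a universal bundle is a universal bundle, so $\sigma^*\overline{\ch}_k(\CU)=\lambda^{-k}\overline{\ch}_k(\CU)$. Also $\sigma^*\int_C=\lambda\int_C\sigma^*$. Hence
\[
\sigma^*c(\gamma,k)=\lambda\int_C\lambda^{-1}A\gamma\cup\lambda^{-k}\overline{\ch}_k(\CU)=\lambda^{-k}c(A\gamma,k).
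\]
In particular $H^1(J)$ and $R$ are rational, and Proposition \ref{criterion} applies. The Hitchin map is defined over $\mathbf k$, so the steps of the perverse filtration are subtriples.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main}}
A $\BK$-equivalence induces an isomorphism of cohomology rings with coefficients in $\BK$. So each of (b) and (c) implies (a), by Proposition \ref{nec}.

Assume (a). If $\BK=\BQ$, choose a multiple $m$ of $n$ such that $A$, $t$, and their inverses are defined over $\BZ[1/m]$. Condition (a) holds over this smaller ring, and a $\BZ[1/m]$-equivalence is a $\BQ$-equivalence. We may therefore assume $\BK\neq\BQ$.

Put $u=t\lambda_A$. Then
\[
G_{A,t}=G_{\mathrm{id},u}\circ G_{A,\lambda_A^{-1}},
\]
where the right-hand factor is an automorphism in degree $d$ and the left-hand factor passes from $d$ to $d'$. Theorem \ref{thmD} realizes the right-hand factor. Since $d\equiv ud'\pmod{n\BK}$, Theorem \ref{thmB} realizes the left-hand factor. Composing the equivalences proves (b) and (c) for a very general curve, and hence for every curve by Section \ref{gens}.

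On $\cM_d$, the first equivalence can be chosen to preserve the perverse filtration, and the second to preserve the weight filtration. These filtrations agree up to indexing, for every curve, by $P=W$ for $\SL_n$ \cite{dCMS,MS2,OAI}. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{class}}
Given (a), Theorem \ref{main} with $(A,t)=(\mathrm{id},u)$ gives (b) and (c). These imply (d) and (e) respectively. Each of (d) and (e) implies (a) by Proposition \ref{nec}. \qed

\end{document}
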